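\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\sK}{\mathscr{K}}
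\newcommand{\HH}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\iCH}{{}_{\cap}\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\stab}{\text{-}\mathrm{stab}}

\begin{document}

\title{Chow rings of regular tensor triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an integral intersection product for every regular tensor triangulated category with a model over a field. Regular means that the category is locally generated by its unit, whose graded endomorphism ring is regular and even. No $\K$-theoretic hypothesis is needed. Klein's construction of such a product assumed the triangulated Gersten conjecture. We prove this conjecture for regular categories that are locally $2$-periodic, and show that it is false for regular categories in general, even over $\mathbb{Q}$. For perfect modules over a ring spectrum, we identify the resulting ring with the classical Chow ring of the homotopy ring. We also prove the conjecture for stable module categories of elementary abelian groups, and determine the groups of prime power order all of whose subgroups satisfy it.
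\end{abstract}

\tableofcontents

\section{Introduction}

Balmer \cite{Bal13} attached Chow groups to a tensor triangulated category $\T$. Klein \cite{Kle15} singled out subgroups $\iCH^p(\T)$ of these and defined a product on them by means of a Bloch formula. His construction is conditional on an analogue of Gersten's conjecture for the higher $\K$-theory of a model of $\T$, and he verified this condition for non-singular varieties, where an intersection product was already available. This leaves two questions. Which other categories satisfy the triangulated Gersten conjecture? And does regularity, in a sense that can be read off from the triangulated category, suffice for an intersection theory?

We call $\T$ \emph{regular} if it is locally affine and weakly regular in the sense of Dell'Ambrogio and Stanley \cite{DS16} (see Definition \ref{dfnregular}). Our main result (Theorem \ref{thmmain}) is that for every regular $\T$ with a model over a field, the group
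\[\iCH^*(\T)=\bigoplus_{p\geq 0}\iCH^p(\T)\]
is a commutative graded ring. It is functorial for arbitrary tensor functors between such models, and $[a]\cdot[b]=[a\otimes b]$ whenever the supports of $a$ and $b$ meet properly. If $\T$ is the category of perfect modules over a commutative ring spectrum $R$, then
\[\iCH^*(\T)\cong\CH^*(\Spec\pi_*R),\]
where the grading of $\pi_*R$ is forgotten (see Theorem \ref{thmagree}). In this case the product is therefore independent of the model.

These results cannot be obtained by verifying Klein's hypothesis. The triangulated Gersten conjecture fails for a two-dimensional regular category over $\mathbb{Q}$, and over any finite field (see Theorem \ref{thmcounter}). This differs from the classical conjecture, which holds over fields \cite{Qui73,Pan03} and whose recent counterexamples are of mixed characteristic (\cite{OAI26}, and \cite{Fel26} for finite coefficients). We do prove the triangulated conjecture for all regular categories over a field that are locally $2$-periodic (see Theorem \ref{thmgersten}). An arbitrary regular $\T$ becomes periodic after adjoining an invertible variable. Doing this once and twice gives categories $\T'$ and $\T''$, and we prove the Bloch formula
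\[\iCH^p(\T)\cong\mathrm{eq}\bigl(\HH^p(\Spc\T',\sK_p)\rightrightarrows\HH^p(\Spc\T'',\sK_p)\bigr).\]
The right-hand side is an equalizer of ring homomorphisms, and this defines the product.

The last section treats stable module categories, the non-geometric example considered in \cite{Kle15}. These are usually not regular in our sense. We show that an abelian $\ell$-group satisfies the triangulated Gersten conjecture in characteristic $\ell$ exactly when it is homocyclic. An $\ell$-group and all its subgroups satisfy it exactly when it is elementary abelian, cyclic or generalized quaternion (see Theorems \ref{thmhomocyclic} and \ref{thmgroups}). We do not decide the conjecture for every individual non-abelian group, and we do not treat mixed characteristic.

Several classical ideas enter. Products are defined by cup products, following Grayson \cite{Gra78} and Klein. The translation argument of Section \ref{sectranslation} is Quillen's \cite{Qui73}, and we use it with Gabber's presentation lemma as in \cite{CHK97}. The passage from smooth to regular rings through Popescu's theorem is an idea of Panin \cite{Pan03}. Lemma \ref{lmanil} adapts arguments of Quillen \cite{Qui76} and Vorst \cite{Vor79}. Our specialization map is a variant of the one in the fundamental theorem of $\K$-theory. Geometrically, it replaces a cycle by its limit under a $\mathbb{G}_m$-action, as in \cite{FMSS95}.

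The appendix proves a version of Popescu's theorem for periodic ring spectra. It allows us to avoid all finite type and formality assumptions.

\section{Preliminaries}

\subsection{Models and their $\K$-theory}

We use stable $\infty$-categories as models, in place of the Frobenius pairs of \cite{Kle15}.

\begin{conv}\label{convmodel}
Let $k$ be a field. Throughout, $\T$ is a small, idempotent complete, stable $\infty$-category with a rigid $k$-linear symmetric monoidal structure. We assume that the spectrum $X=\Spc\T$ of its homotopy category \cite{Bal05} is noetherian and of finite dimension. Tensor functors are exact, $k$-linear and symmetric monoidal.
\end{conv}

For $Z\subset X$ closed under specialization, $\T_Z$ denotes the subcategory of objects supported in $Z$. For an open $U$ we put $\T(U)=(\T/\T_{X\setminus U})^{\natural}$, where $\natural$ is idempotent completion. The local category at $x$ is $\T_x$, and its spectrum $X_x$ is the set of generizations of $x$. We put $\codim x=\dim X_x$, and write $\T^p$ for the subcategory of objects supported in codimension $\geq p$.

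The letter $\K$ denotes non-connective $\K$-theory. By localization and excision (see \cite{TT90,BF07,BGT13,ABCSS25}), the assignment $U\mapsto\K(\T(U))$ is a sheaf of commutative ring spectra on $X$, whose sections with support in $Z$ are $\K(\T_Z)$. Its homotopy sheaves are denoted by $\sK_n$. All our spaces are noetherian of finite dimension, so all descent spectral sequences converge.

Gradings are homological. A \emph{dg algebra} is an $E_1$-algebra over $k$, and $\pi_*$ is its homology. A graded algebra is regarded as a dg algebra with zero differential. A dg algebra with graded-commutative homology can be localized at homogeneous elements \cite[Section 7.2.3]{Lur17}. The perfect modules killed by inverting $f$ form the thick subcategory generated by the cone of $f$.

\subsection{Tensor triangular Chow groups}

Let $F$ be a sheaf of spectra on $X$. Write $\Gamma^p(F)$ for its sections supported in codimension $\geq p$, and $\Gamma_x(F)$ for its sections over $X_x$ supported at $x$. The \emph{Gersten complex} $\mathrm{C}^{\bullet}_n(F)$ has terms
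\[\mathrm{C}^p_n(F)=\pi_{n-p}\bigl(\Gamma^p(F)/\Gamma^{p+1}(F)\bigr)=\bigoplus_{\codim x=p}\pi_{n-p}\Gamma_x(F).\]
Its differential $d$ is the first differential of the spectral sequence of the tower $\Gamma^{\bullet}(F)$. We denote its $p$-th cohomology by $\E^{p,n}(F)$, and by $\E^{p,n}(\T)$ when $F=\K$.

\begin{dfn}[see \cite{Bal13} and {\cite[Definition 4.5]{Kle15}}]
The group of \emph{cycles of codimension $p$} is
\[\mathrm{Z}^p(\T)=\mathrm{C}^p_p(\K)=\K_0\bigl((\T^p/\T^{p+1})^{\natural}\bigr).\]
A cycle is \emph{rationally trivial} if it comes from the kernel of $\K_0(\T^p)\to\K_0(\T^{p-1})$, or equivalently if it lies in the image of $d$. It is a \emph{$\cap$-cycle} if its germ at every point $x$ lifts to $\K_0(\T_x^p)$. The group $\iCH^p(\T)$ consists of the $\cap$-cycles modulo the rationally trivial cycles.
\end{dfn}

In the notation of \cite{Kle15}, this is ${}_{\cap}\CH^{\Delta}_{-p}(\T)$ for the dimension function $-\codim$. It depends only on the homotopy category. Each $a\in\T^p$ has a class $[a]\in\iCH^p(\T)$. We also write $\mathrm{F}^p\K_n(\T)$ for the image of $\K_n(\T^p)$ in $\K_n(\T)$.

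\begin{lma}\label{lmacap}
Suppose that $\E^{j,j-1}(\T_x)=0$ for all $x\in X$ and all $j\geq 2$. Then $\iCH^p(\T)=\E^{p,p}(\T)$ for all $p$.
\end{lma}
\begin{proof}
A $\cap$-cycle is killed by $d$, as can be checked on germs. Conversely, let $dz=0$. In the spectral sequence of the finite tower $\K(\T_x^{\bullet})$, the higher differentials of the germ $z_x$ lie in subquotients of the groups $\E^{j,j-1}(\T_x)$ with $j\geq p+2$. They vanish, so $z_x$ lifts to $\K_0(\T^p_x)$.
\end{proof}

\subsection{Regular categories}

\begin{dfn}\label{dfnregular}
The category $\T$ is \emph{regular} if $X$ is covered by opens $U$, called \emph{charts}, such that
\begin{enumerate}
\item $\T(U)$ is generated by its unit as a thick subcategory;
\item the graded endomorphism ring of the unit of $\T(U)$ is noetherian, regular and concentrated in even degrees.
\end{enumerate}
A regular category is \emph{periodic} if the charts can be chosen so that these rings contain a unit of degree $2$.
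\end{dfn}

On a chart we have $\T(U)\simeq\Perf(R)$ for an $E_\infty$-algebra $R$ over $k$. By \cite[Theorem 1.1 and Section 3]{DS16}, the space $U$ is the set of homogeneous primes of $\pi_*R$, and the support of a module $M$ is that of $\pi_*M$. The codimension of a point is the height of the corresponding prime. If $\pi_*R$ has a unit of degree $2$, then $U=\Spec\pi_0R$.

\begin{ex}
Perfect complexes on a regular noetherian $k$-scheme of finite dimension form a regular category. So do perfect modules over any $E_\infty$-algebra over $k$ whose homotopy ring is even, noetherian, regular and of finite dimension. Examples are $C^*(BG;\mathbb{Q})$ for a connected compact Lie group $G$, and the Tate construction $O^{tS^1}$ of a regular $k$-algebra $O$ of finite dimension. The last example is periodic.
\end{ex}

\section{$\K$-theory sheaves on the spectrum}

This section records what follows formally from the Gersten property. The arguments are standard for schemes.

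\begin{dfn}
A sheaf of spectra $F$ on $X$ is \emph{Gersten} if $\Gamma^{p+1}(F|_{X_x})\to\Gamma^p(F|_{X_x})$ is zero on homotopy groups for all $x\in X$ and $p\geq0$. The \emph{triangulated Gersten conjecture} for $\T$ is the assertion that $\K$ is Gersten.
\end{dfn}

This is \cite[Definition 4.1]{Kle15}, required in all bidegrees $(-p,n)$ with $p\geq0$. We write $F_n$ for the homotopy sheaves of $F$.

\begin{prop}\label{propcousin}
The sheaf $F$ is Gersten if and only if $\HH^i_x(X_x,F_n)=0$ for all $n$, all $x$ and all $i<\codim x$. In this case:
\begin{enumerate}
\item $\HH^i_Z(X,F_n)=0$ for every closed $Z$ and every $i<\codim Z$;
\item the maps $F\leftarrow\tau_{\geq n}F\to\Sigma^nF_n$ induce isomorphisms on the complexes $\mathrm{C}_n^{\bullet}$, and hence an isomorphism $\E^{p,n}(F)\cong\HH^p(X,F_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $F$ is Gersten, the complexes $\mathrm{C}_n^{\bullet}(F|_U)$ form a flasque resolution of $F_n$. Its terms of degree $<\codim Z$ have no sections supported in $Z$. This gives (i), and the stated vanishing follows by applying (i) to $X_x$.

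Conversely, assume the vanishing. By Grothendieck's bound on cohomological dimension, $\HH^i_y(X_y,F_n)$ is then concentrated in degree $\codim y$ for every $y$. The descent spectral sequence for $\Gamma_y$ gives the first assertion of (ii). The spectral sequence of the tower $\Gamma^{\bullet}(\Sigma^nF_n)$ has a single row, which gives the second.

Now replace $X$ by $X_x$. Sheaves on $X_x$ have no higher cohomology, so that row is exact in positive degrees. Its part in degrees $\geq p$ computes the cohomology of $F_n$ with supports in codimension $\geq p$. This cohomology is therefore concentrated in degree $p$. It follows that
\[\pi_m\Gamma^{p+1}(\tau_{\geq m+p+1}F)\cong\pi_m\Gamma^{p+1}(F)\qquad\text{and}\qquad\pi_m\Gamma^{p}(\tau_{\geq m+p+1}F)=0.\]
Thus $\pi_m\Gamma^{p+1}(F)\to\pi_m\Gamma^p(F)$ is zero.
\end{proof}

The Whitehead tower of a sheaf of commutative ring spectra is multiplicative. Hence
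\[\bigoplus_p\HH^p(X,\sK_p)=\bigoplus_p\pi_0\Gamma(X,\Sigma^p\sK_p)\]
is a commutative graded ring, functorial for tensor functors. Up to signs depending only on the degrees, its product is the cup product used in \cite[Definition 5.3]{Kle15}.

\begin{prop}\label{propring}
Suppose that $\T$ satisfies the triangulated Gersten conjecture. Then $\iCH^p(\T)=\E^{p,p}(\T)\cong\HH^p(X,\sK_p)$, so that $\iCH^*(\T)$ is a commutative ring. Moreover:
\begin{enumerate}
\item if $a\in\T^p$, $b\in\T^q$ and $a\otimes b\in\T^{p+q}$, then $[a]\cdot[b]=[a\otimes b]$;
\item a tensor functor $f$ between two such categories sends the class of $a\in\T^p$ to $[f(a)]$, provided that $f(a)$ is supported in codimension $\geq p$;
\item $\mathrm{F}^p\K_m(\T)\cdot\mathrm{F}^q\K_n(\T)\subset\mathrm{F}^{p+q}\K_{m+n}(\T)$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion is Klein's Bloch formula. It follows from Proposition \ref{propcousin} and Lemma \ref{lmacap}. If $Z$ has codimension $\geq p$, then Proposition \ref{propcousin}(i) gives
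\begin{equation}\label{eqlift}
\pi_m\Gamma_Z(X,\tau_{\geq m+p}\K)\cong\K_m(\T_Z).
\end{equation}
Take $m=0$ and $Z=\supp a$. The class of $a$ has a unique lift $\tilde a$ to the left-hand side. By the construction in Proposition \ref{propcousin}(ii), the image of $\tilde a$ in $\HH^p(X,\sK_p)$ corresponds to $[a]$. By uniqueness, $\tilde a\cdot\tilde b$ is the lift attached to $a\otimes b$, and $f(\tilde a)$ is the lift attached to $f(a)$. This proves (i) and (ii).

For (iii), it suffices to show that $\mathrm{F}^p\K_m(\T)$ is the image of $\pi_m\Gamma(X,\tau_{\geq m+p}\K)$. One inclusion follows from \eqref{eqlift}. The other holds because $\pi_m\Gamma_x(\tau_{\geq m+p}\K)=0$ when $\codim x<p$, by cohomological dimension.
\end{proof}

\section{The triangulated Gersten conjecture for periodic categories}

\subsection{Translations}\label{sectranslation}

Let $B$ be a dg algebra with graded-commutative homology, and $J$ a finitely generated ideal in a commutative ring that maps to $\pi_0B$. We write $\Perf_J(B)$ for the category of perfect modules that are killed by inverting any element of $J$. In the next lemma, $B[s]=B\otimes_kk[s]$ with $s$ in degree $0$.

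\begin{lma}\label{lmatranslate}
Let $O$ be a commutative noetherian ring and $O[y]\to\pi_0B$ a ring homomorphism. Let $\alpha\colon B\to B[s]$ be a map of dg algebras which is homotopic to the identity after setting $s=0$. Suppose that on $\pi_0$ it fixes $O$ and sends $y$ to $y+s^e$ for some $e\geq1$. If $J\subset O[y]$ is an ideal containing a monic polynomial, then
\[\Perf_J(B)\to\Perf_{J\cap O}(B)\]
induces zero on all $\K$-groups.
\end{lma}
\begin{proof}
Let $f\in J$ be monic. For $M\in\Perf_J(B)$, put $\Phi(M)=M\otimes_{B,\alpha}B[s]$. This is a perfect $B[s]$-module, and it is killed by inverting $\alpha(f)=f(y+s^e)$. So it lies in the thick subcategory generated by the cone of $\alpha(f)$.

Restrict scalars along the standard inclusion $B\to B[s]$. Since $\alpha(f)$ is monic in $s$, the homology of its cone is finite free over $\pi_*B$. Hence $\Phi(M)$ is perfect over $B$. It lies in $\Perf_{J\cap O}(B)$ because $\alpha$ fixes $O$. There is a cofibre sequence of exact functors
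\[\Phi(M)\xrightarrow{\ s\ }\Phi(M)\longrightarrow M,\]
and the additivity theorem finishes the proof.
\end{proof}

\subsection{Proof of the conjecture}

Let $R$ be an $E_\infty$-algebra over $k$ with $\pi_*R=O[u^{\pm1}]$, where $|u|=2$ and $O$ is regular noetherian of finite dimension. Put $r=\tau_{\geq0}R$ and $Y=\Spec O$. There are maps of sheaves of commutative ring spectra on $Y$,
\[\K^R\longleftarrow\K^r\longrightarrow\K^O,\]
with sections $\K(R_f)$, $\K(r_f)$ and $\K(O_f)$ over the principal open $D(f)$. The same notation makes sense for the graded algebra $S[u^{\pm1}]$ with $S$ smooth over $k$. We call this the \emph{smooth formal case}.

We may take $k$ to be the prime field. By Theorem \ref{thmpopescu}, the dg algebra $R$ is a filtered colimit of algebras $S_i[u^{\pm1}]$ with $S_i$ smooth. Truncation, localization and $\K$-theory commute with filtered colimits. Consequently:
\begin{equation}\label{eqlimit}
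\parbox{0.85\textwidth}{$Y=\varprojlim\Spec S_i$, and the diagram $\sK_n^R\leftarrow\sK^r_n\to\sK^O_n$ is the colimit of the pullbacks of the corresponding diagrams on the $\Spec S_i$.}
\end{equation}
Sheaf cohomology commutes with such limits of spectral spaces. The same is then true of cohomology with supports in a closed set defined at a finite stage.

\begin{thm}\label{thmgersten}
The sheaves $\K^R$, $\K^r$ and $\K^O$ are Gersten. In particular, every periodic regular category over a field satisfies the triangulated Gersten conjecture.
\end{thm}

For $\K^O$ this is the theorem of Quillen and Panin.

\begin{proof}
Let $F$ be one of the three sheaves. First consider the smooth formal case. Then $F(\Spec S)=\K(S\otimes_k\Lambda)$, where $\Lambda$ is $k[u^{\pm1}]$, $k[u]$ or $k$. This functor satisfies \'etale excision, because the excision equivalences for perfect complexes \cite{TT90} can be tensored with $\Perf(\Lambda)$.

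Take a class defined near a point $x$ and supported on a closed set $Z\ni x$ of codimension $\geq p+1$. Gabber's presentation lemma (\cite[Theorem 3.1.1]{CHK97}, and \cite{HK20} for finite fields) provides a neighbourhood $U$ of $x$, a smooth affine $V$ and an \'etale map $\varphi\colon U\to\mathbb{A}^1_V$ with the following properties. The scheme $Z\cap U$ maps isomorphically onto a closed subscheme $Z'$ that is finite over $V$, and $\varphi^{-1}(Z')=Z\cap U$.

By excision, our class comes from a class on $\mathbb{A}^1_V$ supported on $Z'$. Apply Lemma \ref{lmatranslate} to $B=\mathcal{O}(V)[y]\otimes\Lambda$ and $\alpha(y)=y+s$. The class dies when its support is enlarged to $\mathbb{A}^1_W$, where $W$ is the image of $Z'$ in $V$. This set has codimension $\geq p$, and so does its preimage in $U$. Hence $F$ is Gersten.

In general we use the criterion of Proposition \ref{propcousin}. We may assume that $O$ is local, with maximal ideal $\mathfrak m$ and regular parameters $x_1,\dots,x_d$. In \eqref{eqlimit}, localize each $S_i$ at the preimage $\mathfrak m_i$ of $\mathfrak m$, and lift the $x_j$ compatibly for large $i$. The lifts are linearly independent in $\mathfrak m_i/\mathfrak m_i^2$, because their images in $\mathfrak m/\mathfrak m^2$ are. So their zero locus $Z_i$ has codimension $d$. By the smooth formal case and Proposition \ref{propcousin}(i), the cohomology of the homotopy sheaves with supports in $Z_i$ vanishes in degrees $<d$. In the limit we obtain $\HH^j_{\mathfrak m}(Y,F_n)=0$ for $j<d$.
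\end{proof}

\subsection{Cohomology of a periodic chart}

For a smooth $k$-algebra $S$, let $N_n(S)$ be the kernel of $\K_n(S[u])\to\K_n(S)$. It is zero for $n\leq0$, since the non-positive $\K$-groups of a connective ring spectrum depend only on $\pi_0$ \cite[Theorem 9.53]{BGT13}.

\begin{lma}\label{lmanil}
The sheaf $\mathscr N_n$ on $\Spec S$ associated with $N_n$ has no higher cohomology.
\end{lma}
\begin{proof}
For a dg algebra $B$ over $S$, let $\mathrm{NK}_n(B)$ be the kernel of evaluation at zero, $\K_n(B[T])\to\K_n(B)$, where $|T|=0$. We write its elements as $\theta(T)$ in order to indicate substitutions.

We first claim that for $f\in S$ and $\theta\in\mathrm{NK}_n(B_f)$, the class $\theta(f^mT)$ lifts to $\mathrm{NK}_n(B)$ for all large $m$. The colimit of $B[T]$ along $T\mapsto fT$ is $B'=B\oplus TB_f[T]$. Since $f$ is invertible on $B'/B$, the map $B\to B'$ induces an equivalence on perfect $f$-torsion modules. Comparing localization sequences gives $\K(B')/\K(B)\simeq\K(B_f[T])/\K(B_f)$, which proves the claim.

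Now let $(f,g)=S$ and $\theta\in\mathrm{NK}_n(B_{fg})$. By the claim, for large $m$ the class $\theta(f^mT)$ lifts over $B_g$. By the claim applied to a new variable $W$, the class $\theta((V+g^mW)T)-\theta(VT)$ lifts to $\K_n(B_f[T,V,W])$. Choose $a,b\in S$ with $af^m+bg^m=1$, and substitute $V=af^m$ and $W=b$. The decomposition
\[\theta(T)=\bigl(\theta(T)-\theta(af^mT)\bigr)+\theta(af^mT)\]
shows that $\mathrm{NK}_n(B_f)\oplus\mathrm{NK}_n(B_g)\to\mathrm{NK}_n(B_{fg})$ is surjective.

The substitutions $u\mapsto uT$ and $T\mapsto1$ exhibit $N_n(S)$ as a natural retract of $\mathrm{NK}_n(S[u])$. So the Mayer--Vietoris sequence breaks into short exact sequences
\[0\to N_n(S)\to N_n(S_f)\oplus N_n(S_g)\to N_n(S_{fg})\to0.\]
On smooth affine schemes, the Mayer--Vietoris property for covers by two principal opens implies Zariski descent \cite[Section 2.1 and Theorem 3.2.5]{AHW17}. Applying this to the Eilenberg--MacLane presheaves of $N_n$ gives $\mathrm{R}\Gamma(\Spec S,\mathscr N_n)=N_n(S)$.
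\end{proof}

For $M\in\Perf(R)^p$, define a cycle on $Y$ by
\[\chi_0(M)=\sum_{\codim y=p}\bigl(\length(\pi_0M)_y-\length(\pi_1M)_y\bigr)\,[y].\]
The same formula on the local categories defines a homomorphism on $\mathrm{Z}^p(\Perf R)$.

\begin{prop}\label{propchart}
We have $\HH^j(Y,\sK^R_n)=0$ for $j>n$, and $\chi_0$ induces a ring isomorphism $\iCH^*(\Perf R)\cong\CH^*(Y)$.
\end{prop}

Here $\CH^*(Y)$ carries the product of Proposition \ref{propring} for $\Perf(O)$. For smooth $Y$ this is the usual intersection product, by part (i) of that proposition, Serre's Tor formula and Chow's moving lemma.

\begin{proof}
We claim that for $j\geq n$ the maps
\begin{equation}\label{eqzigzag}
\HH^j(Y,\sK^R_n)\longleftarrow\HH^j(Y,\sK^r_n)\longrightarrow\HH^j(Y,\sK^O_n)
\end{equation}
are isomorphisms. By \eqref{eqlimit}, it suffices to treat the smooth formal case. There is then a natural fibre sequence
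\[\K(S)\to\K(S[u])\to\K(S[u^{\pm1}]),\]
whose first map is restriction of scalars (\cite{BL14} and \cite[Section 4.2]{AGH19}). That map is naturally null, by additivity applied to $\Sigma^2M[u]\to M[u]\to M$. Hence
\begin{equation}\label{eqsplit}
\sK^R_n\cong\sK_n^r\oplus\sK^O_{n-1}\qquad\text{and}\qquad\sK^r_n\cong\sK^O_n\oplus\mathscr N_n.
\end{equation}
The classical Gersten resolution shows that $\HH^j(Y,\sK^O_m)=0$ for $j>m$. Together with Lemma \ref{lmanil}, this proves the claim and the vanishing statement.

For $j=n$, the maps \eqref{eqzigzag} give a ring isomorphism $\iCH^*(\Perf R)\cong\CH^*(Y)$. By Theorem \ref{thmgersten} and Proposition \ref{propcousin}, it can be computed on Gersten complexes. Let $M$ be a perfect $r_y$-module supported at $y$. Each $\pi_iM$ has finite length, these groups vanish for $i\ll0$, and $u$ acts bijectively for $i\gg0$. The complex $M\otimes_{r_y}O_y$ is the cone of $u$ on $M$, so its Euler characteristic is
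\[\sum_i(-1)^i(\length\pi_iM-\length\pi_{i-2}M)=\length\pi_0M[u^{-1}]-\length\pi_1M[u^{-1}].\]
Thus the isomorphism is induced by $\chi_0$.
\end{proof}

\section{The intersection product}

In this section $\T$ is regular. Let $k[t]$ denote the $E_\infty$-algebra $C^*(\mathbb{CP}^\infty;k)$. As a dg algebra, it is free on a generator $t$ of degree $-2$. Put
\[\T[t]=\T\otimes_k\Perf(k[t]),\qquad\T'=\T\otimes_k\Perf(k[t^{\pm1}]),\qquad\T''=(\T')'.\]
The preimage of a chart with graded ring $A$ is a chart with graded ring $A[t]$, $A[t^{\pm1}]$ or $A[t_1^{\pm1},t_2^{\pm1}]$, respectively. So all three categories are regular, and $\T'$ and $\T''$ are periodic. We have tensor functors
\[\iota\colon\T\to\T',\qquad\delta_1,\delta_2\colon\T'\to\T'',\qquad\delta_i(t)=t_i,\]
with $\delta_1\iota\simeq\delta_2\iota$. On charts they induce flat ring homomorphisms, so they preserve the filtrations by codimension.

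\begin{cnstr}[Specialization]\label{cnstrsp}
Let $D\subset\Spc\T[t]$ be the locus $t=0$. Its complement is $\Spc\T'$. Let $W^p$ consist of the points outside $D$ of codimension $\geq p$ and the points in $D$ of codimension $\geq p+1$. This set is closed under specialization, and we obtain fibre sequences
\[\K(\T[t]_{W^p\cap D})\to\K(\T[t]_{W^p})\to\K((\T')^p),\]
compatible as $p$ varies. Denote their boundary maps by $\partial$.

A perfect $t$-torsion $k[t]$-module is perfect over $k$. So forgetting the action of $t$ defines an exact functor $\rho\colon\T[t]_D\to\T$. A prime of $A[t]$ which contains $t$ and has height $\geq p+1$ contracts to a prime of $A$ of height $\geq p$. Hence $\rho$ sends $\T[t]_{W^p\cap D}$ into $\T^p$.

Since $t$ has even degree, the class of the module $k[t]/t$ is zero in $\K_0(k[t])$. Fix $\vartheta\in\K_1(k[t^{\pm1}])$ whose boundary is the class of this torsion module. We define a map of towers
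\[\sigma=\rho\circ\partial\circ(\vartheta\cdot-)\colon\ \K((\T')^{\bullet})\longrightarrow\K(\T^{\bullet}).\]
It is natural for tensor functors that are flat on charts.
\end{cnstr}

\begin{prop}\label{propequalizer}
We have $\sigma\iota\simeq\id$. For all $p$ and $n$, there is an exact sequence
\[0\to\E^{p,n}(\T)\xrightarrow{\ \iota\ }\HH^p(\Spc\T',\sK_n)\xrightarrow{\ \delta_1-\delta_2\ }\HH^p(\Spc\T'',\sK_n).\]
\end{prop}
\begin{proof}
Tensor the sequence $\Perf_{(t)}(k[t])\to\Perf(k[t])\to\Perf(k[t^{\pm1}])$ with $\T^p$. The result maps to the sequence in Construction \ref{cnstrsp}, compatibly in $p$. Hence $\partial\circ(\vartheta\cdot-)\circ\iota$ is induced by the functor $a\mapsto a\otimes k[t]/t$. The composite of this functor with $\rho$ is the identity, so $\sigma\iota\simeq\id$ as maps of towers.

Let $\sigma_2$ be the specialization from $\T''$ to $\T'$ in the variable $t_2$. The first assertion, applied to $\T'$, gives $\sigma_2\delta_1\simeq\id$. Naturality of specialization for the functor $\iota$ gives $\sigma_2\delta_2\simeq\iota\sigma$. If $z\in\E^{p,n}(\T')$ satisfies $\delta_1z=\delta_2z$, it follows that
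\[z=\sigma_2\delta_1z=\sigma_2\delta_2z=\iota\sigma z.\]
Thus $\iota$ identifies $\E^{p,n}(\T)$ with the equalizer of $\delta_1,\delta_2\colon\E^{p,n}(\T')\to\E^{p,n}(\T'')$. Now apply Theorem \ref{thmgersten} and Proposition \ref{propcousin} to $\T'$ and $\T''$.
\end{proof}

\begin{thm}\label{thmmain}
Let $\T$ be a regular category over a field, as in Convention \ref{convmodel} and Definition \ref{dfnregular}. Then
\[\iCH^p(\T)\cong\ker\bigl(\delta_1-\delta_2\colon\HH^p(\Spc\T',\sK_p)\to\HH^p(\Spc\T'',\sK_p)\bigr).\]
This makes $\iCH^*(\T)$ a commutative graded ring, whose identity is the class of the unit object. It has the following properties.
\begin{enumerate}
\item If $a\in\T^p$, $b\in\T^q$ and $a\otimes b\in\T^{p+q}$, then $[a]\cdot[b]=[a\otimes b]$.
\item Every tensor functor $f$ between regular categories induces, functorially, a homomorphism of graded rings. It sends the class of $a\in\T^p$ to $[f(a)]$ whenever $f(a)$ is supported in codimension $\geq p$.
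\item $\mathrm{F}^p\K_m(\T)\cdot\mathrm{F}^q\K_n(\T)\subset\mathrm{F}^{p+q}\K_{m+n}(\T)$.
\item If $\T$ satisfies the triangulated Gersten conjecture, the product is that of Proposition \ref{propring}.
\end{enumerate}
\end{thm}
\begin{proof}
Let $x\in X$ and write $\T_x=\Perf(R)$. By Proposition \ref{propequalizer}, the group $\E^{j,j-1}(\T_x)$ embeds in $\HH^j(\Spc\Perf(R[t^{\pm1}]),\sK_{j-1})$. This is zero by Proposition \ref{propchart}. So Lemma \ref{lmacap} gives $\iCH^p(\T)=\E^{p,p}(\T)$, and Proposition \ref{propequalizer} gives the formula.

As $\delta_1$ and $\delta_2$ are ring homomorphisms, $\iota$ identifies $\iCH^*(\T)$ with a subring of $\iCH^*(\T')$. We have $\iota[a]=[\iota(a)]$, so (i) follows from Proposition \ref{propring}(i) for $\T'$.

A tensor functor $f$ induces tensor functors $f'$ and $f''$ that commute with $\delta_1$ and $\delta_2$. They act on sheaf cohomology by ring homomorphisms, and therefore on the equalizers. Together with Proposition \ref{propring}(ii), this proves (ii).

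If $v\in\mathrm{F}^p\K_m(\T)$ and $w\in\mathrm{F}^q\K_n(\T)$, then $\iota(vw)\in\mathrm{F}^{p+q}\K_{m+n}(\T')$ by Proposition \ref{propring}(iii). Since $\sigma$ is a map of towers, $vw=\sigma\iota(vw)$ lies in $\mathrm{F}^{p+q}\K_{m+n}(\T)$. This proves (iii). Finally, in the situation of (iv), the injection $\iota$ is multiplicative for both products.
\end{proof}

\begin{rem}
The evenness condition cannot be omitted. In characteristic $2$, the category $\mathrm{D^b}(k[\mathbb{Z}/2])$ is generated by its unit, whose graded endomorphism ring is the regular ring $k[x]$ with $|x|=-1$. Here $\iCH^0=\mathbb{Z}/2$, generated by the trivial module, while $\iCH^1=\mathbb{Z}$, generated by the free module. These groups cannot form a graded ring with identity.
\end{rem}

\section{Example: regular ring spectra}

Let $R$ be an $E_\infty$-algebra over a field such that $A=\pi_*R$ is even, noetherian, regular and of finite dimension. We write $\Spec A$ for the spectrum of the underlying ungraded ring. For $M\in\Perf(R)^p$, put
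\[\chi(M)=\sum_{\operatorname{ht}\mathfrak p=p}\bigl(\length(\pi_{\mathrm{even}}M)_{\mathfrak p}-\length(\pi_{\mathrm{odd}}M)_{\mathfrak p}\bigr)\,[\mathfrak p].\]
As before, this extends to all cycles.

\begin{thm}\label{thmagree}
The map $\chi$ induces an isomorphism of rings $\iCH^*(\Perf R)\cong\CH^*(\Spec A)$. In particular, the product depends only on the homotopy category of $\Perf R$.
\end{thm}
\begin{proof}
Let $\T=\Perf R$. We have $\pi_0(R[t^{\pm1}])=A$ and $\chi=\chi_0\circ\iota$. By Proposition \ref{propchart} and Theorem \ref{thmmain}, it remains to show that $\delta_1=\delta_2$ on $\iCH^*(\T')$.

Under $\chi_0$, the map $\delta_1$ becomes the flat pullback $\CH^*(\Spec A)\to\CH^*(\Spec A[w^{\pm1}])$, where $w=t_2/t_1$. This is surjective \cite[Sections 1.8, 1.9 and 20.1]{Ful98}. The multiplication of $k[t^{\pm1}]$ gives a tensor functor $\mu\colon\T''\to\T'$ with $\mu\delta_1\simeq\mu\delta_2\simeq\id$. So on Chow rings $\delta_1$ is bijective with inverse $\mu$, and $\delta_2=\delta_1$.
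\end{proof}

The next result shows that Theorem \ref{thmmain} goes beyond the range of the Gersten conjecture.

\begin{thm}\label{thmcounter}
Let $L/k$ be $\mathbb{Q}(i)/\mathbb{Q}$ or $\mathbb{F}_{q^2}/\mathbb{F}_q$. Write $L=k[z]/(f)$, put $O=k[z]_{(f)}$, and let
\[R=O[x,y]/(xy-f),\qquad|x|=2,\quad|y|=-2,\]
with zero differential. Then $\T=\Perf R$ is regular and local of dimension two, and $\K_3(\T^1)\to\K_3(\T)$ is not zero. Thus the triangulated Gersten conjecture fails for $\T$. For $k=\mathbb{Q}$, it fails with rational coefficients.
\end{thm}
\begin{proof}
Let $A$ be the ring $R$, placed in degree $0$. It is regular because $f$ is separable. Every homogeneous element of $R$ outside $(x,y)$ is a unit of $O$, so $\T$ is local of dimension two.

The $L$-algebra $R/x=L[y]$ is a perfect $R$-module supported in codimension one. Tensoring with it defines a functor $\Perf(L)\to\T^1$. There is also a map $R\to A[t^{\pm1}]$, given by $x\mapsto xt^{-1}$ and $y\mapsto yt$, under which $R/x$ extends to $(A/x)[t^{\pm1}]$. By Proposition \ref{propequalizer}, the composite
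\[\K_3(L)\to\K_3(\T^1)\to\K_3(R)\to\K_3(A[t^{\pm1}])\xrightarrow{\ \sigma\ }\K_3(A)\]
is therefore the transfer $\K_3(L)\cong\K_3(A/x)\to\K_3(A)$. It suffices to show that this transfer is not zero.

Its kernel is the image of the boundary map from
\[\K_4(A[x^{-1}])=\K_4(O[x^{\pm1}])=\K_4(O)\oplus\{x\}\cdot\K_3(O).\]
The boundary kills $\K_4(O)$ and sends $\{x\}\cdot\beta$ to the reduction of $\pm\beta$ modulo $f$. So the cokernel of $\K_3(O)\to\K_3(L)$ embeds in $\K_3(A)$.

By Quillen's theorem, $\K_3(O)$ embeds in $\K_3(k(z))$. The latter is an extension of $\bigoplus_v\K_2(k(v))$ by $\K_3(k)$, where $v$ runs over the closed points of $\mathbb{A}^1_k$. We now use the standard computations of Quillen and Borel (see \cite[Chapters IV and V]{Wei13}). For $k=\mathbb{Q}$, this extension is a torsion group, whereas $\K_3(\mathbb{Q}(i))$ has rank one. For $k=\mathbb{F}_q$, it has order $q^2-1$, whereas $\K_3(\mathbb{F}_{q^2})$ has order $q^4-1$.
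\end{proof}

\begin{ex}
Categories that are not generated by their unit give Chow rings that are not classical. Let $Y$ be a smooth variety over a field of characteristic zero, and let $\T=\Perf(Y)'$ be its $2$-periodic derived category. Goodwillie's theorem \cite{Goo86} identifies $N_n(S)$ with the cyclic homology over $\mathbb{Q}$ of $S[u]$ relative to $S$, in degree $n-1$. For $j\geq1$, the weight $j$ part of the Hochschild homology of $\mathbb{Q}[u]$ has basis $u^j$ and $d(u^j)$. Hence $N_n(S)=\bigoplus_{j\geq1}\Omega^{n-1-2j}_{S/\mathbb{Q}}$, and \eqref{eqsplit} gives
\[\iCH^p(\T)\cong\CH^p(Y)\oplus\bigoplus_{j\geq1}\HH^p\bigl(Y,\Omega_{Y/\mathbb{Q}}^{p-1-2j}\bigr).\]
The first new term is $\HH^3(Y,\mathcal{O}_Y)$, in codimension three.
\end{ex}

\section{Example: stable module categories}

In this section $k$ is algebraically closed of characteristic $\ell>0$, and $G$ is a finite $\ell$-group. Put $R=\mathrm{RHom}_{kG}(k,k)$, so that $\mathrm{D^b}(kG)=\Perf(R)$. The spectrum of $\T=kG\stab$ is $\operatorname{Proj}\HH^*(G,k)$, and supports are cohomological supports \cite{BCR97,Bal05}. For a homogeneous class $f$ of positive cohomological degree, $\T(D(f))=\Perf(R_f)$.

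\begin{thm}\label{thmhomocyclic}
Let $G=(\mathbb{Z}/e)^{m+1}$, where $e>1$ is a power of $\ell$. Then $kG\stab$ satisfies the triangulated Gersten conjecture. In particular, it has a commutative Chow ring with the properties in Proposition \ref{propring}.
\end{thm}
\begin{proof}
Write $kG=k[z_0,\dots,z_m]/(z_0^e,\dots,z_m^e)$, and let $\xi_0,\dots,\xi_m\in\HH^2(G,k)$ be the classes dual to the relations. They identify the spectrum with the space $\mathbb{P}^m$. A linear substitution in the $z_i$, with coefficients in $k$ or $k[s]$, acts on the relations through the $e$-th powers of its matrix entries. It acts on the $\xi_i$ by the dual matrix. Since $k$ is perfect, every linear change of the $\xi_i$ is induced by an automorphism of $R$. Likewise, a transvection over $k[s]$ gives a map of dg algebras $\alpha\colon R\to R[s]$ that is the identity at $s=0$ and satisfies
\[\alpha(\xi_m)=\xi_m+s^e\xi_0,\qquad\alpha(\xi_i)=\xi_i\quad(i<m).\]
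These substitutions do not respect the tensor product, but only the dg algebra and the supports are used below. We may assume $m\geq1$.

Take a class on an open neighbourhood $U$ of a point $x$, supported in codimension $\geq p+1$. It suffices to kill it, with supports in codimension $\geq p$, near a closed point of $U$ in the closure of $x$. So assume that $x$ is closed and that $U\subset\mathbb{A}^m=D(\xi_0)$. Let $Z$ be the closure of the support in $\mathbb{A}^m$. Then $W=Z\setminus U$ has dimension at most $m-2$ and does not contain $x$.

A general linear projection $\pi\colon\mathbb{A}^m\to\mathbb{A}^{m-1}$ is finite on $Z$ and satisfies $\pi(x)\notin\pi(W)$. Indeed, each condition excludes a set of directions of dimension at most $m-2$ in $\mathbb{P}^{m-1}$. After a change of coordinates, $\pi$ forgets $y=\xi_m/\xi_0$. Choose a principal open $V\ni\pi(x)$ disjoint from the closed set $\pi(W)$. Then $Z_V=Z\cap\mathbb{A}^1_V$ is contained in $U$ and is finite over $V$. By excision, the restriction of our class to $U\cap\mathbb{A}^1_V$ extends to a class on $\mathbb{A}^1_V$ supported on $Z_V$.

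We have $\T(\mathbb{A}^1_V)=\Perf(B)$, where $B$ is a localization of $R$ at elements fixed by $\alpha$. So $\alpha$ extends to $B\to B[s]$. It fixes $\mathcal{O}(V)$ and sends $y$ to $y+s^e$. By Lemma \ref{lmatranslate}, the class dies with supports in $\pi^{-1}\pi(Z_V)$, which has codimension $\geq p$.
\end{proof}

For the Klein four-group, the two Chow groups are $\mathbb{Z}/2$ by \cite[Remark 5.6]{Kle15}. The theorem shows that the Chow ring $\mathbb{F}_2[\epsilon]/(\epsilon^2)$ anticipated there exists.

Call $G$ \emph{multiplicative} if the filtration $\mathrm{F}^{\bullet}$ on $\K_0(kG\stab)$ is multiplicative. By Proposition \ref{propring}, this follows from the triangulated Gersten conjecture. It is also needed for an intersection product to induce the tensor product on the associated graded of $\K_0$.

\begin{thm}\label{thmgroups}
Let $G$ be a finite $\ell$-group.
\begin{enumerate}
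\item If $G$ is abelian, the following are equivalent: $kG\stab$ satisfies the triangulated Gersten conjecture; $G$ is multiplicative; $G$ is homocyclic.
\item If $G$ is multiplicative and not elementary abelian, then its Frattini subgroup $\Phi(G)$ contains a maximal elementary abelian subgroup of $G$.
\item The following are equivalent: the triangulated Gersten conjecture holds for all subgroups of $G$; all subgroups of $G$ are multiplicative; $G$ is elementary abelian, cyclic or generalized quaternion.
\end{enumerate}
\end{thm}
\begin{proof}
Let $n$ be the $\ell$-rank of $G$. By Quillen's stratification \cite{Qui71}, the spectrum has dimension $n-1$, and its components come from the maximal elementary abelian subgroups. Dimension identifies $\K_0(kG\stab)$ with $\mathbb{Z}/|G|$. Since $\mathrm{F}^n=0$, we obtain:
\begin{equation}\label{eqdivide}
\text{if $G$ is multiplicative and $M\in\T^1$, then $|G|$ divides $(\dim M)^n$.}
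\end{equation}

(i) Write $G=\mathbb{Z}/e\times H$, where $e$ is the smallest order of a cyclic factor. The module $k[G/H]$ is supported on a hyperplane. If $G$ is multiplicative, then \eqref{eqdivide} shows that $|G|$ divides $e^n$, so $G$ is homocyclic. Theorem \ref{thmhomocyclic} gives the remaining implication.

(ii) Suppose that $\Phi(G)$ contains no maximal elementary abelian subgroup. Let the elements of a basis of $G/\Phi(G)$ act on $M=k[T]/(T^\ell)$ by the units $1+\lambda_iT$, where the $\lambda_i\in k$ are linearly independent over $\mathbb{F}_\ell$. Every element outside $\Phi(G)$ then acts by a single Jordan block of size $\ell$. So each maximal elementary abelian subgroup contains a subgroup of order $\ell$ over which $M$ is free. Hence $\supp M$ contains no component of the spectrum. By \eqref{eqdivide}, the order of $G$ divides $\ell^n$, and $G$ is elementary abelian.

(iii) The listed class of groups is closed under passage to subgroups. Its members satisfy the conjecture, either by Theorem \ref{thmhomocyclic} or because the spectrum has at most one point.

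Conversely, suppose that all subgroups of $G$ are multiplicative and that $G$ is not on the list. The $\ell$-groups of rank at most one are cyclic or generalized quaternion. So we can choose a subgroup $H$ that is minimal among those which have rank at least two and are not elementary abelian. By (ii), $\Phi(H)$ contains a maximal elementary abelian subgroup $E$ of $H$. The group $E$ has rank at least two: otherwise it would be central, and any other subgroup of order $\ell$ would enlarge it. Every maximal subgroup of $H$ contains $E$. It is thus elementary abelian by the minimality of $H$, and so equals $E$. A group with a unique maximal subgroup is cyclic, which is a contradiction.
\end{proof}

\appendix

\section{Smooth approximation of periodic ring spectra}

Let $k$ be perfect. Denote by $\mathcal{S}$ the class of graded algebras $S_0[u^{\pm1}]$, where $|u|=2$ and $S_0$ is \'etale over a polynomial algebra in finitely many variables over $k$. Each $S\in\mathcal S$ is \'etale over a graded polynomial algebra $P$ on even generators. A \emph{map} always means a map in the $\infty$-category of dg algebras. Maps between members of $\mathcal{S}$ are in general not determined by their effect on homology.

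\begin{thm}\label{thmpopescu}
Let $R$ be an $E_\infty$-algebra over $k$ with $\pi_*R=O[u^{\pm1}]$, where $|u|=2$ and $O$ is regular noetherian. Then the underlying dg algebra of $R$ is a filtered colimit of members of $\mathcal{S}$.
\end{thm}

\subsection{An obstruction tower}

Give filtered complexes the t-structure in which $F^{\bullet}$ is connective if each $F^w$ is $w$-connective. Its heart is the category of graded vector spaces. The Whitehead filtration $B\mapsto\tilde B=\tau_{\geq\bullet}B$ is a fully faithful functor from dg algebras to connective filtered algebras. The $n$-th homotopy object of $\tilde B$ is $\pi_{*+n}B$. For $S\in\mathcal{S}$, put
\[M_n(S,B)=\Map(\tilde S,\tau_{\leq n}\tilde B),\]
where the truncation refers to this t-structure. Then $\Map(S,B)=\varprojlim M_n(S,B)$, and $M_0(S,B)$ is the set of homomorphisms $S\to\pi_*B$.

For a graded $S$-bimodule $N$, let $D^i(S,N)=\Ext^i_{S\otimes S}(I_S,N)$, taken in internal degree zero, where $I_S=\ker(S\otimes S\to S)$. The Postnikov tower of $\tilde B$ consists of square-zero extensions, and the cotangent complex of an associative algebra is the fibre of its multiplication \cite[Sections 7.3.5 and 7.4.1]{Lur17}. This gives the usual obstruction theory, natural in $S$ and $B$. A point of $M_{n-1}(S,B)$ lifts to $M_n(S,B)$ exactly when a class in $D^{n+1}(S,\pi_{*+n}B)$ vanishes. In that case its space of lifts is a torsor under a space with homotopy groups
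\begin{equation}\label{eqfibre}
\pi_j=D^{n-j}(S,\pi_{*+n}B).
\end{equation}
If $N$ is a symmetric bimodule, the Hochschild--Kostant--Rosenberg theorem gives
\begin{equation}\label{eqhkr}
D^i(S,N)\cong\Hom_S(\Omega^{i+1}_{S/k},N)\cong D^i(P,N)\qquad(i\geq0).
\end{equation}

\begin{lma}\label{lmatower}
Let $S\in\mathcal{S}$, and let $R$ be as in Theorem \ref{thmpopescu}.
\begin{enumerate}
\item $S$ is a compact dg algebra. For large $n$, depending only on $S$, two maps $S\to B$ that are homotopic in $M_n(S,B)$ are homotopic.
\item Every homomorphism $S\to\pi_*R$ is induced by a map $S\to R$. Every map $S\to R$ extends to a map $S[y]\to R$ that sends $y$ to a prescribed element of $\pi_0R$.
\item For $S'\in\mathcal{S}$, the map $\Map(S,S')\to M_n(S,S')$ is surjective on $\pi_0$.
\end{enumerate}
\end{lma}
\begin{proof}
(i) The associative algebra $S$ is finitely presented, and the bimodule $I_S$ is perfect. By induction on $n$, each $M_n(S,-)$ therefore commutes with filtered colimits. Moreover, $D^i(S,-)=0$ for large $i$. By \eqref{eqfibre}, the connectivity of $\Map(S,B)\to M_n(S,B)$ tends to infinity with $n$, uniformly in $B$. Both assertions follow.

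For the other two parts, suppose that $\pi_*B$ is even and commutative. By \eqref{eqhkr} and induction on $n$,
\[M_n(S,B)\simeq M_n(P,B)\times_{M_0(P,B)}M_0(S,B).\]
So the lifting statements reduce to the case of $P=k[x_1,\dots,x_m]$.

(ii) Each $k[x_i]$ is a free dg algebra. Since $R$ is an $E_\infty$-algebra, the multiplication $R^{\otimes m}\to R$ is a map of dg algebras. So maps $k[x_i]\to R$ can be multiplied to give a map $P\to R$. The same argument applies to $S\otimes k[y]$.

(iii) Use the Koszul resolution of $P$ as an associative algebra. It is free on generators $x_I$ indexed by the non-empty subsets $I\subset\{1,\dots,m\}$, and each $dx_I$ is a sum of graded commutators. View filtered objects as graded modules over the Rees algebra $k[\tau]$. Then $\tilde S'=S'[\tau]$ and $\tau_{\leq n}\tilde S'=S'[\tau]/\tau^{n+1}$. Both algebras are commutative with zero differential. A map from the resolution to either of them is thus an arbitrary choice of elements of the correct bidegrees as images of the $x_I$. Such choices lift from $S'[\tau]/\tau^{n+1}$ to $S'[\tau]$.
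\end{proof}

\subsection{Proof of the approximation theorem}

\begin{lma}\label{lmakill}
Let $\varphi\colon S\to R$ be a map with $S\in\mathcal{S}$, and let $x\in S$ be homogeneous with zero image in $\pi_*R$. Then $\varphi$ factors up to homotopy as $S\xrightarrow{\psi}S'\xrightarrow{\varphi'}R$, with $S'\in\mathcal{S}$ and $\psi(x)=0$.
\end{lma}
\begin{proof}
By Popescu's theorem \cite{Pop86}, the ring $O$ is a filtered colimit of smooth $k$-algebras. These may be taken \'etale over polynomial algebras \cite[Tag 07CI]{Stacks}. Hence $\pi_*\varphi$ factors through a homomorphism $\psi\colon S\to S'$ that kills $x$, with $S'\in\mathcal{S}$. By Lemma \ref{lmatower}(ii), the homomorphism $S'\to\pi_*R$ lifts to a map $\varphi'$. So $\varphi$ and $\varphi'\psi$ agree in $M_0(S,R)$.

Suppose that they are homotopic in $M_{n-1}(S,R)$, and choose a homotopy. Their lifts to $M_n(S,R)$ then differ by a class $c\in D^n(S,\pi_{*+n}R)$. By \eqref{eqhkr}, this class is a finite list of homogeneous elements of $\pi_*R$. Use Lemma \ref{lmatower}(ii) to adjoin finitely many variables to $S'$ and to extend $\varphi'$, so that these elements lie in the image of $S'$. Then $c$ lifts to a class $c'\in D^n(S,\pi_{*+n}S')$.

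Translate the image of $\psi$ in $M_n(S,S')$ by $c'$. By Lemma \ref{lmatower}(iii), the result is represented by a map $S\to S'$, which we take as the new $\psi$. It still kills $x$, and now $\varphi$ and $\varphi'\psi$ are homotopic in $M_n(S,R)$. By Lemma \ref{lmatower}(i), finitely many steps suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpopescu}]
We claim that every map from a compact dg algebra $Q$ to $R$ factors through a member of $\mathcal{S}$. Compact algebras are retracts of finite cell algebras, so we may argue by induction on the number of cells. For $Q=k$, use a map $k[u^{\pm1}]\to R$.

Let $Q'$ be obtained from $Q$ by attaching a cell along $x\in\pi_mQ$. A map $Q'\to R$ consists of a map $Q\to R$ and a null-homotopy of the image of $x$. Factor the former through some $S\in\mathcal{S}$. By Lemma \ref{lmakill}, we may assume that $x$ maps to zero in $S$. Choose a null-homotopy in $S$. Its image in $R$ differs from the given one by an element of $\pi_{m+1}R$. By Lemma \ref{lmatower}(ii), this element comes from $S$ after adjoining a variable. We can then correct the null-homotopy, which proves the claim.

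The algebra $R$ is the colimit of the filtered $\infty$-category of compact algebras over $R$. By Lemma \ref{lmatower}(i), the members of $\mathcal{S}$ over $R$ form a full subcategory of it. By the claim, every object maps to an object of this subcategory. The subcategory is therefore filtered and cofinal.
\end{proof}

\end{document}
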